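\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\im}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Dispersion for quasi-periodic Schr\"odinger operators]{A short proof of the dispersive estimate for quasi-periodic Schr\"odinger operators on $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_\theta$ be a discrete Schr\"odinger operator on $\Z$ with a small analytic quasi-periodic potential, whose frequency vector is Diophantine with exponent $\tau$. We give a short proof that, for all phases $\theta$,
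$$
\|e^{-\im tH_\theta}\phi\|_{\ell^\infty}\le C\,\frac{(\ln(2+\la t\ra))^{8\tau+4}}{\la t\ra^{1/3}}\,\|\phi\|_{\ell^1},\qquad \la t\ra:=\sqrt{1+t^2}.
$$
This implies the dispersive estimate of Bambusi and Zhao and reduces its loss to a power of the logarithm. The proof writes the Green function as the exponential of a Cauchy integral over the spectral gaps. The nondegeneracy of the phase then follows from positivity.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the time decay of $e^{-\im tH_\theta}$, where $H_\theta$ acts on $\ell^2(\Z)$ by
\begin{equation}\label{op}
(H_\theta q)_n=-(q_{n+1}+q_{n-1})+V(\theta+n\omega)q_n,\qquad n\in\Z .
\end{equation}
Here $V$ is a real analytic function on $\T^d=(\R/2\pi\Z)^d$ and $\omega\in\R^d$ is Diophantine. The spectrum $\Sigma$ is the same for all $\theta$. For small $V$ it is absolutely continuous, and typically a Cantor set \cite{E92}.

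When $V=0$, the $\ell^1\to\ell^\infty$ norm of the propagator decays like $\la t\ra^{-1/3}$ \cite{SK}. The same rate holds on the continuous subspace for generic rapidly decaying potentials \cite{PS}, and for all periodic potentials \cite{DFY}. Every smaller exponent is attained for limit-periodic operators of the Pastur--Tkachenko class \cite{BDFY}.

For \eqref{op} with small $V$, Bambusi and Zhao \cite{BZ} obtained the rate $\la t\ra^{-1/3}$ up to a subpolynomial factor; see \cite{Ch,WaZ} for the Klein--Gordon equation. Their proof follows three energy derivatives of the cocycle through a KAM iteration and uses the approximate spectral transform of \cite{Z}. The proof below needs neither of these tools.

We work under the hypotheses of \cite{BZ}.

\begin{Definition}
We call $\omega\in\R^d$ Diophantine, with constants $\gamma>0$ and $\tau>d-1$, if
\begin{equation}\label{dio}
\dist(\la k,\omega\ra,\pi\Z)>\gamma|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
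\end{equation}
\end{Definition}

The potential is bounded and holomorphic in a strip $|\Im\theta|<r$, and we put $\varepsilon_0:=\sup_{|\Im\theta|<r}|V(\theta)|$.

\begin{Theorem}\label{main}
There are $\varepsilon_*>0$ and $C_*\ge1$, depending only on $r,\gamma,\tau,d$, such that, if $\varepsilon_0<\varepsilon_*$, then for all $\theta\in\T^d$, $t\in\R$ and $\phi\in\ell^1(\Z)$,
$$
\|e^{-\im tH_\theta}\phi\|_{\ell^\infty}\le C_*\,\frac{(\ln(2+\la t\ra))^{8\tau+4}}{\la t\ra^{1/3}}\,\|\phi\|_{\ell^1}.
$$
\end{Theorem}

The main theorem of \cite{BZ} follows, with both of its absolute constants equal to $1$.

\begin{Corollary}\label{cor}
There is $\varepsilon_{**}=\varepsilon_{**}(r,\gamma,\tau,d)>0$ such that, if $0<\varepsilon_0<\varepsilon_{**}$, then for all $\theta\in\T^d$, $t\in\R$ and $\phi\in\ell^1(\Z)$,
$$
\|e^{-\im tH_\theta}\phi\|_{\ell^\infty}\le \frac{|\ln\varepsilon_0|^{(\ln\ln(2+\la t\ra))^2d}}{\la t\ra^{1/3}}\,\|\phi\|_{\ell^1}.
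$$
\end{Corollary}

Theorem \ref{main} comes from a statement in which quasi-periodicity plays no role. The notion of a reflectionless operator is recalled in Sect.~\ref{sec_green}.

\begin{Theorem}\label{det}
Let $(Hq)_n=-(q_{n+1}+q_{n-1})+v_nq_n$, with $v_n\in[-1,1]$, be reflectionless on its spectrum $\Sigma$. Let $t\ge2$ and $0<b\le1$. Suppose that a union $S$ of disjoint closed intervals, each of length at least $b$, satisfies
\begin{equation}\label{S}
\Sigma\subset S\subset[-3,3],\qquad |S\setminus\Sigma|\le t^{-10}.
\end{equation}
Then, with an absolute constant $C$,
$$
\|e^{\pm\im tH}\|_{\ell^1\to\ell^\infty}\le C\,(b^{-1}\ln t)^4\,t^{-1/3}.
$$
\end{Theorem}

To apply it to $H_\theta$ we use Kotani's theorem, gap labelling, and three published facts about the spectrum, stated in Theorem \ref{known}. These facts are themselves proved by KAM methods. They involve only the Lyapunov exponent and the density of states, and we use nothing from their proofs.

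\medskip

\noindent{\it Scheme of the proof of Theorem \ref{det}.}
A matrix element of the propagator is the Fourier transform of the imaginary part of the Green function $G$. Since $H$ is reflectionless, $\ln G$ is a Cauchy integral over $\R\setminus\Sigma$. The tiny set $S\setminus\Sigma$ can be deleted from this integral, however complicated it is. What remains has the form $G\approx Ae^{\im\Phi}$, with
$$
\Phi'(E)=\frac1\pi\int_{\R\setminus S}\frac{\lambda(x)\,dx}{(x-E)^2},\qquad
\Phi'''(E)=\frac6\pi\int_{\R\setminus S}\frac{\lambda(x)\,dx}{(x-E)^4}.
$$
The function $\lambda$ measures the exponential decay of $G$ in the gaps, and it is positive. Hence $\Phi'''$ is large whenever $\Phi'$ is large enough for $\Phi(E)-tE$ to have a stationary point. Near an edge of $S$ the amplitude may grow by a factor $\kappa$, but then $\Phi'''/\Phi'$ grows at least by a factor $\kappa^3$. The two effects cancel in van der Corput's lemma.

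Several ingredients come from earlier work. The exponential representation of reflectionless Green functions is classical \cite{Cr,SY}, as is the representation of the quasimomentum by an integral over the gaps \cite{KK}. Convexity of the density of states (see \cite{BDT}) underlies the periodic and limit-periodic estimates of \cite{DFY,BDFY}, and the positivity of $\Phi'''$ is its counterpart here. Our lower bound on $\lambda$ is the Chebyshev argument of \cite{DMS}. Closest in spirit is the work of Wang and Zhou \cite{WZ}. They combine the reflectionless property with the geometry of the gaps to prove sharp $t^{-1/2}$ decay of the \emph{diagonal} matrix elements for subcritical operators with one Diophantine frequency. The present problem requires uniformity in the off-diagonal elements, whose phase can be stationary.

\smallskip

Sect.~\ref{sec_pre} collects the facts we need on the spectrum and on the Green function. The oscillatory integral is estimated in Sect.~\ref{sec_int}, and the results above are deduced in Sect.~\ref{sec_proof}. Appendix \ref{app} states van der Corput's lemma. We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$.

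\section{Preliminaries on the spectrum and the Green function}\label{sec_pre}

\subsection{Structure of the spectrum}

Let $L$ be the Lyapunov exponent of \eqref{op} and $\cN$ its integrated density of states. The function $\cN$ is continuous and increases from $0$ at $\min\Sigma$ to $1$ at $\max\Sigma$. By the gap labelling theorem \cite{JM,DS}, the bounded components of $\R\setminus\Sigma$ carry distinct labels $k\in\Z^d\setminus\{0\}$, and $\cN\equiv\la k,\omega\ra/2\pi \pmod 1$ on the component $J_k$ with label $k$. If a label does not occur, we set $J_k=\emptyset$.

\begin{Theorem}\label{known}
There are $\varepsilon_*\in(0,1)$ and $C_1>0$, depending only on $r,\gamma,\tau,d$, such that the following hold for $\varepsilon_0<\varepsilon_*$.
\begin{itemize}
\item[(i)] {\rm(Eliasson \cite{E92}, Hadj Amor \cite{HA})} $L(E)=0$ for a.e.\ $E\in\Sigma$.
\item[(ii)] {\rm(Hadj Amor \cite{HA}; see also \cite{CCYZ})} $|\cN(E)-\cN(E')|\le C_1|E-E'|^{1/2}$ for all $E,E'\in\R$.
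\item[(iii)] {\rm(Leguil, You, Zhao and Zhou \cite{LYZZ})} $|J_k|\le C_1e^{-|k|/C_1}$ for all $k\ne0$.
\end{itemize}
\end{Theorem}

The following separation of gaps is a standard consequence; compare \cite{LYZZ}.

\begin{Lemma}\label{cover}
There is $c=c(r,\gamma,\tau,d)>0$ such that, for $\varepsilon_0<\varepsilon_*$ and every $t\ge2$, a set $S$ as in Theorem \ref{det} exists with $b=c(\ln t)^{-2\tau}\le1$.
\end{Lemma}

\begin{proof}
Let $N=C_2\ln t$ and $S=[\min\Sigma,\max\Sigma]\setminus\bigcup_{0<|k|\le N}J_k$. By (iii), condition \eqref{S} holds if $C_2=C_2(r,\gamma,\tau,d)$ is large. Let $[E_1,E_2]$ be a component of $S$. Either it is all of $S$, and then $\cN(E_2)-\cN(E_1)=1$, or its endpoints have different labels of norm at most $N$, where $\min\Sigma$ and $\max\Sigma$ are given the label $0$. In the second case \eqref{dio} yields $\cN(E_2)-\cN(E_1)\ge\frac{\gamma}{2\pi}(2N)^{-\tau}$. In both cases (ii) gives $E_2-E_1\ge c(\ln t)^{-2\tau}$.
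\end{proof}

\subsection{The Green function}\label{sec_green}

Let $(Hq)_n=-(q_{n+1}+q_{n-1})+v_nq_n$ with $v_n\in[-1,1]$. Let $H_j^+$ and $H_j^-$ be its restrictions to the sites $n>j$ and $n<j$. For $\Im z>0$ put
$$
G_{nm}(z)=\la\delta_n,(H-z)^{-1}\delta_m\ra,\qquad g_j=G_{jj},\qquad
m_j^\pm(z)=\la\delta_{j\pm1},(H_j^\pm-z)^{-1}\delta_{j\pm1}\ra .
$$
Then
\begin{equation}\label{ident}
\frac1{g_j}=\frac1{m_{j+1}^-}-m_j^+,\qquad
G_{n0}^2=g_0\,g_n\prod_{j=0}^{n-1}m_j^+m_{j+1}^-\quad(n\ge0).
\end{equation}
Indeed, the Schur complement formula gives $1/g_j=v_j-z-m_j^--m_j^+$ and $1/m_{j+1}^-=v_j-z-m_j^-$. Restricting the equation for a column of the resolvent to a half-line gives $G_{j+1,0}=m_j^+G_{j0}$ and $G_{jn}=m_{j+1}^-G_{j+1,n}$ for $0\le j<n$. Finally, $G_{n0}=G_{0n}$.

Both $g_j$ and $m_j^\pm$ belong to the class $\cM$ of functions $f(z)=\int(y-z)^{-1}d\mu(y)$, with $\mu$ a probability measure on $[-3,3]$. Such a function has finite nonzero boundary values $f(x):=f(x+\im0)$ for a.e.\ $x\in\R$. The operator $H$ is called \emph{reflectionless} on its spectrum $\Sigma$ if
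\begin{equation}\label{refl}
m_j^+(x)\,\overline{m_{j+1}^-(x)}=1\qquad\text{for all $j\in\Z$ and a.e.\ $x\in\Sigma$}.
\end{equation}

\begin{Theorem}[Kotani \cite{Ko}, Simon \cite{Si}; see also \cite{BRS}]\label{kotani}
If $L=0$ a.e.\ on $\Sigma$, then $H_\theta$ satisfies \eqref{refl} for a.e.\ $\theta\in\T^d$.
\end{Theorem}

Fix $t\ge2$. We use the kernel and the norm
$$
K(x,z)=\frac1{x-z}-\frac{x}{1+x^2},\qquad
\|h\|_*=\sup_{|E|\le3,\ t^{-1}\le s\le3}\Big(\int_\R\frac{s\,|h(x)|^2\,dx}{(x-E)^2+s^2}\Big)^{1/2}.
$$
For $|E|\le3$, $t^{-1}\le s\le3$ and $Y\subset[-3,3]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_{|x-E|\ge s}\frac{|h(x)|\,dx}{(x-E)^2}\lesssim\frac{\|h\|_*}{s},\qquad
\int_Y|h|\lesssim|Y|^{1/2}\|h\|_* .
\end{equation}

\begin{Lemma}\label{herg}
If $f\in\cM$, then $\big\|\ln|f|\big\|_*\lesssim\ln t$ and, for $\Im z>0$,
\begin{align}
\ln f(z)&=\ln|f(\im)|+\frac1\pi\int_\R\arg f(x)\,K(x,z)\,dx\label{rep1}\\
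&=\im\arg f(\im)+\frac1{\pi\im}\int_\R\ln|f(x)|\,K(x,z)\,dx.\label{rep2}
\end{align}
\end{Lemma}

\begin{proof}
Map the unit disc onto the upper half-plane, sending $0$ to $z_0=E+\im s$. The imaginary part of $\ln f$ lies in $(0,\pi)$, so $\ln f$ becomes a function of the Hardy class $H^2$. With $z_0=\im$, Schwarz's formula gives \eqref{rep1} and \eqref{rep2}. By Parseval's identity, the real and imaginary parts of an $H^2$ function have the same variance on the circle. Hence
$$
\frac1\pi\int_\R\frac{s\,(\ln|f(x)|)^2\,dx}{(x-E)^2+s^2}\le(\ln|f(z_0)|)^2+\pi^2 .
$$
For $|E|\le3$ and $s\le3$ we have $s/45\le\Im f(z_0)\le|f(z_0)|\le1/s$, and the bound on the norm follows.
\end{proof}

Assume now that \eqref{refl} holds. Fix $n\ge0$, write $G=G_{n0}$, and define on $\R$
$$
\beta_j=\frac{\arg g_j}\pi-\frac12,\qquad \beta=\frac{\beta_0+\beta_n}2,\qquad
u=-\frac12\sum_{j=0}^{n-1}\ln|m_j^+m_{j+1}^-|=\ln\frac{|g_0g_n|^{1/2}}{|G|}.
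$$
Then $|\beta_j|\le\frac12$ and $\|u\|_*\lesssim n\ln t$. These functions \emph{vanish a.e.\ on $\Sigma$}, because there $|m_j^+m_{j+1}^-|=1$ and $1/g_j=\overline{m_j^+}-m_j^+$ is purely imaginary.

In \eqref{ident}, apply \eqref{rep1} to the factors $g_j$ and \eqref{rep2} to the factors $m_j^\pm$. Since $\int_\R K(x,z)\,dx=\im\pi$ and $|g_j(\im)|\le1$, we obtain the formulas on which the proof rests:
\begin{align}
g_j(z)&=c_j\exp\int_{\R\setminus\Sigma}\beta_j(x)K(x,z)\,dx,&&|c_j|\le1,\label{gj}\\
G(z)&=c_G\exp\int_{\R\setminus\Sigma}\Big(\beta(x)+\frac\im\pi u(x)\Big)K(x,z)\,dx,&&|c_G|\le1.\label{G}
\end{align}

\section{An oscillatory integral over the bands}\label{sec_int}

In this section $H,t,b,S$ are as in Theorem \ref{det}, $t$ exceeds a large absolute constant, and $G=G_{n0}$ with $0\le n\le20t$. Put
$$
\eta=t^{-3},\qquad Q=b^{-1}\ln t,\qquad\Omega=\R\setminus S,\qquad S'=\{E:\dist(E,\Omega)\ge t^{-1}\}.
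$$
The components of $S$ are called \emph{bands}, and those of $(-4,4)\setminus S$ are called \emph{gaps}. There are at most $6/b$ bands, and every gap has length at most $8$.

\begin{Lemma}\label{osc}
For both signs,
$$
\Big|\int_{S'}e^{\pm\im tE}\,G(E+\im\eta)\,dE\Big|\lesssim Q^4t^{-1/3}.
$$
\end{Lemma}

We split $G$ into an amplitude and a phase, and estimate each in turn. For $x\in\Omega$ let
$$
\lambda(x)=\ln\frac2{\dist(x,S)\,|G(x)|},\qquad
w(x)=\lambda(x)-u(x)=\ln\frac2{\dist(x,S)\,|g_0(x)g_n(x)|^{1/2}},
$$
and set $\lambda=w=0$ on $S$. On $\Omega$ we have $|\ln\dist(x,S)|\le\sum_e\big|\ln|x-e|\big|$, where $e$ runs over the endpoints of the bands. Since $(e-z)^{-1}\in\cM$, Lemma \ref{herg} gives
\begin{equation}\label{norms}
\|w\|_*\lesssim Q,\qquad\|\lambda\|_*\lesssim(n+1)Q .
\end{equation}
For $E\in S'$ define
$$
A(E)=c_G\exp\int_\Omega\Big(\beta(x)-\frac\im\pi w(x)\Big)K(x,E)\,dx,\qquad
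\Phi(E)=\frac1\pi\int_\Omega\lambda(x)K(x,E)\,dx .
$$
Note that $K(x,E)$ is real, and hence so is $\Phi$.

\begin{Lemma}\label{approx}
For $E\in S'$ we have $G(E+\im\eta)=A(E)e^{\im\Phi(E)}\big(1+O(t^{-1}\ln t)\big)$.
\end{Lemma}

\begin{proof}
Let $h=\beta+\im u/\pi$, so that $\|h\|_*\lesssim t\ln t$. By \eqref{G}, the exponents of $G(E+\im\eta)$ and of $Ae^{\im\Phi}$ differ by
$$
\int_{S\setminus\Sigma}h(x)K(x,E+\im\eta)\,dx+\int_\Omega h(x)\big(K(x,E+\im\eta)-K(x,E)\big)\,dx .
$$
The first kernel is $O(\eta^{-1})$, and the second has modulus at most $\eta(x-E)^{-2}$. By \eqref{S} and \eqref{CS}, the sum is $\lesssim(\eta^{-1}t^{-5}+\eta t)\|h\|_*\lesssim t^{-1}\ln t$.
\end{proof}

\begin{Lemma}\label{amp}
Let $E\in S$, and let $\delta$ be the length of a gap nearest to $E$. Let $0\le s\le1$ and suppose that $R:=\max(\dist(E,\Omega),s)>0$. Then, for every measurable $h$ with $|h|\le\frac12$,
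$$
\Big|\exp\int_\Omega h(x)K(x,E+\im s)\,dx\Big|\lesssim b^{-1}(1+\delta/R)^{1/2}.
$$
\end{Lemma}

\begin{proof}
We have $K=O(x^{-2})$ for $|x|\ge4$, and $|K|\le1+1/\max(|x-E|,s)$ everywhere. The nearest gap lies on one side of $E$, so the integral of $1/\max(|x-E|,s)$ over it is at most $1+\ln(1+\delta/R)$. All other gaps are at distance at least $b/2$ from $E$, and together they contribute at most $2\ln(14/b)$. Multiply by $\frac12$ and exponentiate.
\end{proof}

\begin{Lemma}\label{decay}
We have $\lambda\ge\ln2$ on $\Omega$. On each gap $(x_-,x_+)$,
$$
\lambda(x)\gtrsim(n+1)\sqrt{(x-x_-)(x_+-x)} .
$$
\end{Lemma}

\begin{proof}
The first claim is the bound $|G(x)|\le1/\dist(x,S)$. For the second, let $T_j$ be the Chebyshev polynomial of degree $j=\lfloor n/2\rfloor$, and put
$$
P(y)=T_j\Big(1-\frac{(y-x_-)(y-x_+)}{32}\Big),\qquad \xi=\frac14\sqrt{(x-x_-)(x_+-x)}\in(0,1].
$$
Then $|P|\le1$ on $\Sigma$, while $P(x)=T_j(1+\xi^2/2)\ge\frac12(1+\xi)^j\ge2^{j\xi-1}$. The operator $(P(x)-P(H))(H-x)^{-1}$ is a polynomial in $H$ of degree less than $n$, so its $(n,0)$ entry is zero. Therefore
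$$
P(x)|G(x)|=|\la\delta_n,P(H)(H-x)^{-1}\delta_0\ra|\le1/\dist(x,S).
$$
This gives $\lambda(x)\ge j\xi\ln2$. Adding the inequality $\lambda(x)\ge\xi\ln2$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
Cut $S'$ at the midpoints of the bands and at the points where $t\dist(E,\Omega)$ is a power of $2$. This produces $O(Q)$ intervals. Fix one of them, $I$. There is $D\in[t^{-1},3]$ such that
$$
|I|\le D,\qquad D\le\dist(E,\Omega)\le2D\quad\text{for }E\in I,
$$
and the points of $I$ have a common nearest gap $J$, of length $\delta$. Put $\kappa=(1+\delta/D)^{1/2}$, so that $1\le\kappa\le3t^{1/2}$.

\smallskip
\noindent{\bf Step 1. The amplitude.}
Lemma \ref{amp} gives $|A|\lesssim Q\kappa$ on $I$. By \eqref{CS} and \eqref{norms},
$$
|A'(E)|\le|A(E)|\int_\Omega\frac{|\beta(x)|+|w(x)|}{(x-E)^2}\,dx\lesssim\frac{Q^2\kappa}D .
$$
Hence
\begin{equation}\label{BV}
\sup_I|A|+\int_I|A'|\lesssim Q^2\kappa .
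\end{equation}

\smallskip
\noindent{\bf Step 2. The phase.}
We have
$$
\Phi'(E)=\frac1\pi\int_\Omega\frac{\lambda(x)\,dx}{(x-E)^2},\qquad
\Phi'''(E)=\frac6\pi\int_\Omega\frac{\lambda(x)\,dx}{(x-E)^4},
$$
with positive integrands. In particular, $\Phi'$ is positive and convex on $I$. For $x\in\Omega$, the distance $|x-E|$ varies at most by a factor $2$ as $E$ runs over $I$. Thus $\Phi'$ varies at most by a factor $4$ on $I$.

We claim that
\begin{equation}\label{third}
\Phi'''\gtrsim(n+1)\kappa^5\quad\text{on }I .
\end{equation}
If $\delta\le2D$, then $\kappa^2\le3$. In this case keep only $x\in[\frac{13}4,\frac{15}4]$ in the integral; there $\lambda\gtrsim n+1$ by Lemma \ref{decay}. If $\delta>2D$, keep only the points $x\in J$ whose distance from the endpoint of $J$ facing $I$ lies in $[D/2,D]$. There $\lambda\gtrsim(n+1)\sqrt{\delta D}$ and $|x-E|\le3D$. Since $\delta\le8$, we get
$$
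\Phi'''\gtrsim(n+1)\delta^{1/2}D^{-5/2}\gtrsim(n+1)(\delta/D)^{5/2}\gtrsim(n+1)\kappa^5 .
$$
This proves \eqref{third}.

Now split the integral for $\Phi'$ at $|x-E|=s$, where $s=\kappa^{-3/2}\in[t^{-1},1]$. The inner part is at most $s^2\Phi'''$. The outer part is $\lesssim(n+1)Q/s$, by \eqref{CS} and \eqref{norms}. Using \eqref{third}, we obtain
\begin{equation}\label{key}
\Phi'\lesssim\kappa^{-3}\Phi'''+Q(n+1)\kappa^{3/2}\lesssim Q\kappa^{-3}\Phi'''\quad\text{on }I .
\end{equation}

\smallskip
\noindent{\bf Step 3. Van der Corput's lemma.}
Let $\psi(E)=\Phi(E)\pm tE$. Suppose first that $\Phi'\le t/2$ on all of $I$. Then $|\psi'|\ge t/2$, and by convexity $I$ splits into at most two intervals on which $\psi'$ is monotone. Lemma \ref{vdc} with $p=1$ and \eqref{BV} give
$$
\Big|\int_IAe^{\im\psi}\,dE\Big|\lesssim Q^2\kappa\,t^{-1}\lesssim Q^2t^{-1/2}.
$$
Otherwise $\Phi'\ge t/8$ on all of $I$, so $\psi'''\gtrsim\kappa^3t/Q$ by \eqref{key}. Lemma \ref{vdc} with $p=3$ gives
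$$
\Big|\int_IAe^{\im\psi}\,dE\Big|\lesssim Q^2\kappa\,(\kappa^3t/Q)^{-1/3}=Q^{7/3}t^{-1/3}.
$$
The sum over all intervals $I$ is $O(Q^{10/3}t^{-1/3})$. Finally, $|A|\lesssim Qt^{1/2}$ on $S'$, so the error in Lemma \ref{approx} contributes $O(Q^2t^{-1/2})$.
\end{proof}

\section{Proof of the dispersive estimates}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{det}]
The $\ell^1\to\ell^\infty$ norm is the supremum of the moduli of the matrix elements. The hypotheses are invariant under translations of $\Z$, and $H$ is real and symmetric. It is therefore enough to bound
$$
U=\la\delta_n,e^{-\im tH}\delta_0\ra,\qquad n\ge0 .
$$
Since $|U|\le1$, we may assume that $t$ is large. If $n>20t$, the exponential series gives $|U|\le\sum_{j\ge n}(3t)^j/j!\le2^{1-n}$, which suffices. So let $n\le20t$, and keep the notation of Sect.~\ref{sec_int}.

Let $\mu_j$ be the spectral measure of $\delta_j$, and $\mu_{n0}$ that of the pair $\delta_n,\delta_0$. The measure $\mu_{n0}$ is real, and $|\mu_{n0}|\le\nu:=\frac12(\mu_0+\mu_n)$. As $\frac1\pi\Im G(\cdot+\im\eta)$ is the convolution of $\mu_{n0}$ with the Poisson kernel,
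$$
U=\frac{e^{\eta t}}\pi\int_\R e^{-\im tE}\,\Im G(E+\im\eta)\,dE,\qquad e^{\eta t}\le2 .
$$
Writing $\Im G=(G-\overline G)/2\im$, we see from Lemma \ref{osc} that $S'$ contributes $O(Q^4t^{-1/3})$.

It remains to treat $\R\setminus S'$. Put $s=2/t$. A point $y\in S$ farther than $s$ from every band endpoint $e$ is farther than $1/t$ from $\R\setminus S'$. Hence
$$
\int_{\R\setminus S'}|\Im G(E+\im\eta)|\,dE\le\int\!\!\int_{\R\setminus S'}\frac{\eta\,dE}{(E-y)^2+\eta^2}\,d\nu(y)
\le2\eta t+\pi\sum_e\nu([e-s,e+s]).
$$
In \eqref{gj} at $z=e+\im s$, the set $S\setminus\Sigma$ contributes $O(1)$ to the exponent, by \eqref{S}. So Lemma \ref{amp} yields
$$
\mu_j([e-s,e+s])\le2s\,|g_j(e+\im s)|\lesssim b^{-1}s^{1/2}.
$$
There are at most $12/b$ endpoints. Thus $\R\setminus S'$ contributes $O(b^{-2}t^{-1/2})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $|t|\le2$ the estimate follows from unitarity. Let $|t|\ge2$. By Theorems \ref{known}(i) and \ref{kotani}, $H_\theta$ is reflectionless for a.e.\ $\theta$. For such $\theta$, Theorem \ref{det} and Lemma \ref{cover} give
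$$
\|e^{-\im tH_\theta}\|_{\ell^1\to\ell^\infty}\le Cc^{-4}(\ln|t|)^{8\tau+4}|t|^{-1/3}.
$$
Each matrix element of $e^{-\im tH_\theta}$ is continuous in $\theta$, so the bound holds for every $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\ell=\ln\ln(2+\la t\ra)$ and $\ell_0=\ln\ln3$, so that $\ell\ge\ell_0>0$. Choose $\varepsilon_{**}\le\varepsilon_*$ so small that
$$
\ln|\ln\varepsilon_{**}|\ge\ell_0^{-2}\ln C_*+\ell_0^{-1}(8\tau+4).
$$
For $0<\varepsilon_0<\varepsilon_{**}$ we then have $\ln C_*+(8\tau+4)\ell\le\ell^2d\,\ln|\ln\varepsilon_0|$. Exponentiate and apply Theorem \ref{main}.
\end{proof}

\appendix

\section{Van der Corput's lemma}\label{app}

We used the following standard form; see \cite[Ch.~VIII, \S1.2]{St}.

\begin{Lemma}\label{vdc}
Let $\psi$ and $A$ be smooth functions on a compact interval $I$, with $\psi$ real. Suppose that $|\psi^{(p)}|\ge\Lambda>0$ on $I$, where either $p=3$, or $p=1$ and $\psi'$ is monotone. Then
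$$
\Big|\int_IAe^{\im\psi}\,dE\Big|\lesssim\Lambda^{-1/p}\Big(\sup_I|A|+\int_I|A'|\,dE\Big).
$$
\end{Lemma}

\end{document}
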